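# Hölder regularity for coercive Hamilton–Jacobi equations from one convexity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that bounded viscosity solutions of $\partial_tu+H(t,x,\nabla u)=0$ are Hölder continuous when $H$ is comparable to $|\nabla u|^p$, $p>1$, with bounds independent of the regularity of $H$. The Hopf–Lax kernel at one time is a convex combination of the kernels at an earlier and a later time. This gives a linear contraction for the gap between $u(t,\cdot)$ and its inf-convolution, at each fixed point, and the theorem follows. The proof starts from the definition of a viscosity solution. Its constants are explicit and independent of the dimension.

## 1. The theorem

Let $N\ge1$, $p>1$, $\Lambda\ge1$ and $0<T<\infty$. Consider

$$
\partial_tu+H(t,x,\nabla u)=0\quad\text{in }(0,T)\times\mathbb R^N,
\qquad
\Lambda^{-1}|P|^p-\Lambda\le H(t,x,P)\le\Lambda|P|^p+\Lambda. \tag{1}
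$$

By the definition of a viscosity solution [6], a solution $u$ of (1) is continuous, and every $C^1$ test function $\varphi$ satisfies

$$
\begin{aligned}
\partial_t\varphi+\Lambda^{-1}|\nabla\varphi|^p&\le\Lambda
&&\text{at local maxima of }u-\varphi,\\
\partial_t\varphi+\Lambda|\nabla\varphi|^p&\ge-\Lambda
&&\text{at local minima of }u-\varphi.
\end{aligned} \tag{2}
$$

We use nothing else about the equation.

Put $m=1/(p-1)$, and define $\theta$ and $\alpha$ by

$$
2^{-m}=(1-\theta)\Lambda^{2m}+\theta\,4^{-m},\qquad 4^{-\alpha}=\theta. \tag{3}
$$

Since $4^{-m}<2^{-m}<\frac12(1+4^{-m})\le\frac12(\Lambda^{2m}+4^{-m})$, we have $\frac12<\theta<1$. Hence $0<\alpha<\frac12$.

**Theorem.** *Let $u$ be a bounded viscosity solution of (1), or any bounded continuous function on $(0,T)\times\mathbb R^N$ satisfying (2). Let $M=\sup u-\inf u$, let $0<\delta<T$, and put*

$$
\omega(r)=(M+8\delta)(r/\delta)^\alpha+r.
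$$

*Then, for all $s,t\in[\delta,T)$ and $x,y\in\mathbb R^N$,*

$$
|u(t,x)-u(s,y)|\le\omega(|x-y|)+\omega(\Lambda|t-s|). \tag{4}
$$

*In particular $u\in C^\alpha([\delta,T)\times\mathbb R^N)$. The exponent depends only on $p$ and $\Lambda$, and the norm is bounded in terms of $p$, $\Lambda$, $\delta$ and $\|u\|_\infty$.*

This contains Theorem 1 of Chan and Vasseur [5], which assumes $1<p<N$ and allows the exponent to depend also on $N$, $\delta$ and $\|u\|_\infty$.

### Previous results

Hölder estimates of this kind were first proved for classes of convex Hamiltonians, by Schwab [9] and Cardaliaguet [2]. We know of three approaches to the general case.

- Cannarsa and Cardaliaguet [1] treat all $p>1$. They construct generalized characteristics and apply a weak reverse Hölder inequality to them. See also [3].
- Cardaliaguet and Silvestre [4] treat all $p>1$ by comparison with Hopf–Lax solutions and improvement of oscillation on shrinking cylinders. This is the simplest earlier proof known to us. Griffin-Pickering and Mészáros [7] recently extended the scheme to non-coercive equations.
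- Chan and Vasseur [5] use De Giorgi's method, which was developed further in [10].

### What is new

The contribution is the proof. Like [1] and [4], we start from the classical upper and lower bounds for $u$ in terms of the Hopf–Lax operators $Q_\tau$. The new step is the pointwise inequality

$$
v-Q_\tau v\le\theta\,(v-Q_{4\tau}v)+2\tau,\qquad v=u(t,\cdot).
$$

It follows from a single chain of inequalities, (9) below, and it replaces the main argument of each earlier proof. The gap $v-Q_\tau v$ itself is familiar from regularization by inf-convolution; see for example [8].

Section 2 proves the classical bounds, so that the proof quotes no result. Section 3 is the new argument. Section 4 compares it with [4], and Section 5 contains two complements that the Theorem does not need.

## 2. The classical Hopf–Lax bounds

For $\tau>0$ and bounded $f:\mathbb R^N\to\mathbb R$, set

$$
K_\tau(z)=c\,\frac{|z|^{m+1}}{\tau^m},
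\qquad
Q_\tau f(x)=\inf_y\{f(y)+K_\tau(x-y)\},
$$

where $c=(p-1)p^{-m-1}<1$. The operator $Q_\tau$ preserves order, commutes with adding constants, and satisfies $\inf f\le Q_\tau f\le f$. Convexity gives

$$
K_\tau(a)+K_\tau(b)\ge2K_\tau\Big(\frac{a+b}2\Big)=K_{2\tau}(a+b),
\qquad\text{so}\qquad Q_\tau Q_\tau f\ge Q_{2\tau}f. \tag{5}
$$

The kernel is $C^1$ in $(\tau,z)$, and since $mp=m+1$,

$$
-\partial_\tau K_\tau(z)=\Big(\frac{|z|}{p\tau}\Big)^{m+1}=|\nabla K_\tau(z)|^p. \tag{6}
$$

**Lemma.** *Let $u$ be as in the Theorem, let $0<s<t<T$, and put $f=u(s,\cdot)$ and $\tau=\Lambda(t-s)$. Then*

$$
Q_\tau f-\tau\;\le\;u(t,\cdot)\;\le\;Q_{\tau/\Lambda^2}f+\tau\;\le\;f+\tau. \tag{7}
$$

*Proof.* Fix $x,y\in\mathbb R^N$ and $\varepsilon>0$.

*Lower bound.* On $[s,t)\times\mathbb R^N$ let

$$
\varphi(r,z)=-K_{\Lambda(t-r)}(x-z)-\Lambda(r-s)-\frac{\varepsilon}{t-r}.
$$

The function $u-\varphi$ tends to $+\infty$ as $r\to t$ or $|z|\to\infty$, so it attains its minimum. By (6), $\partial_r\varphi+\Lambda|\nabla\varphi|^p<-\Lambda$. Thus (2) forces the minimum to lie on $\{r=s\}$, where $u-\varphi\ge Q_\tau f(x)$. Therefore

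$$
u(r,x)+\Lambda(r-s)+\frac{\varepsilon}{t-r}\ge Q_\tau f(x)\qquad(s<r<t).
$$

Let $\varepsilon\to0$ and then $r\to t$.

*Upper bound.* On $(s,T)\times\mathbb R^N$ let

$$
\varphi(r,z)=K_{(r-s)/\Lambda}(z-y)+\Lambda(r-s)+\frac{\varepsilon}{T-r}.
$$

By (6), $\partial_r\varphi+\Lambda^{-1}|\nabla\varphi|^p>\Lambda$. Thus, by (2), the supremum of $u-\varphi$ is not attained. Along a maximizing sequence $(r_n,z_n)$ the values of $\varphi$ are bounded, so $r_n$ stays away from $T$ and $|z_n-y|^{m+1}\le C(r_n-s)^m$. The sequence has no limit point with $r>s$, so it converges to $(s,y)$. Since $\varphi\ge0$, we obtain

$$
u(t,x)-\varphi(t,x)\le\sup(u-\varphi)\le u(s,y).
$$

Let $\varepsilon\to0$ and take the infimum over $y$. ∎

## 3. Proof of the Theorem

**The contraction.** Fix $t\in[\delta,T)$ and write $v=u(t,\cdot)$. Given $0<\tau<\delta$, let $f=u(t-\tau/\Lambda,\cdot)$, so that (7) applies. The definition (3) of $\theta$ says exactly that

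$$
K_{2\tau}=(1-\theta)K_{\tau/\Lambda^2}+\theta K_{4\tau}. \tag{8}
$$

Consequently

$$
Q_\tau v+\tau
\;\ge\;Q_{2\tau}f
\;\ge\;(1-\theta)\,Q_{\tau/\Lambda^2}f+\theta\,Q_{4\tau}f
\;\ge\;(1-\theta)\,v+\theta\,Q_{4\tau}v-\tau. \tag{9}
$$

For the first inequality, apply $Q_\tau$ to the lower bound in (7) and use (5). The second follows from (8), because the infimum of a sum is at least the sum of the infima. The third uses the upper bounds in (7), namely $Q_{\tau/\Lambda^2}f\ge v-\tau$ and $f\ge v-\tau$.

Rearranged, (9) reads $v-Q_\tau v\le\theta(v-Q_{4\tau}v)+2\tau$. Fix $x$ and put $E(\tau)=v(x)-Q_\tau v(x)+2\tau$. Since $\theta>\frac12$,

$$
E(\tau)\le\theta E(4\tau)=4^{-\alpha}E(4\tau)\qquad(0<\tau<\delta).
$$

The bound $E(\tau)\le(M+8\delta)(\tau/\delta)^\alpha$ holds on $[\delta,4\delta)$, because $v-Q_\tau v\le M$. For $\tau<\delta$ it passes from $4\tau$ to $\tau$, so it holds on all of $(0,4\delta)$. Using $v-Q_\tau v\le M$ again for larger $\tau$, we conclude that

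$$
v-Q_\tau v+\tau\le\omega(\tau)
\qquad\text{for all }\tau>0\text{ and all }v=u(t,\cdot),\ \delta\le t<T. \tag{10}
$$

**Regularity in space.** Let $\tau=|x-y|>0$. Then $Q_\tau v(x)\le v(y)+K_\tau(x-y)\le v(y)+\tau$, so (10) gives

$$
u(t,x)-u(t,y)\le\omega(|x-y|).
$$

The same holds with $x$ and $y$ exchanged.

**Regularity in time.** Let $\delta\le s<t<T$, $f=u(s,\cdot)$ and $\tau=\Lambda(t-s)$. By (7), and by (10) at time $s$,

$$
-\tau\le u(s,\cdot)-u(t,\cdot)\le f-Q_\tau f+\tau\le\omega(\tau).
$$

This proves (4).

Finally, let $d=|x-y|+|t-s|$. If $d\le1$, the right side of (4) is at most $2\Lambda\,\omega(1)\,d^\alpha$. If $d\ge1$, the left side is at most $Md^\alpha$. Since $M\le2\|u\|_\infty$, the bound on the $C^\alpha$ norm follows. ∎

## 4. Comparison with the simplest earlier proof

The first-order proof of Cardaliaguet and Silvestre [4, Sections 2–3] quotes the comparison principle and the Lax–Oleinik formula on a cylinder with lateral boundary data. Section 2 above plays the role of those quoted results. The rest of their argument should therefore be compared with Section 3 alone.

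| | Proof in [4] | This proof |
|---|---|---|
| Input | Comparison principle and Lax–Oleinik formula on cylinders, quoted | Whole-space bounds (7), proved from the definition |
| Quantity estimated | Oscillation on nested anisotropic space-time cylinders | One function $E(\tau)$ at one fixed point |
| Main step | Two cases, one of which splits again between the bottom and the side of the cylinder | The chain (9), with no cases |
| Parameters | Three constants subject to three constraints, then two scaling factors and the exponent | The solution $\theta$ of one linear equation |
| Changes of unknown | Normalization of the oscillation and three rescalings | None |
| Zero-order terms | Made small by rescaling and checked at every scale | The term $2\tau$ in $E$ |

Both proofs end with a geometric recursion. The lateral boundary in [4] is needed even when $u$ is defined on the whole space, because after the first step the improved oscillation bound is known only on a cylinder. Here the inf-convolution provides the localization, so no boundary appears.

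The method of [4] also covers second-order equations and unbounded source terms. We make no claim about those problems.

## 5. Two complements

### A better exponent in space

By (10), for every $\tau>0$,

$$
|u(t,x)-u(t,y)|\le(M+8\delta)(\tau/\delta)^\alpha+|x-y|^{m+1}\tau^{-m}.
$$

The choice $\tau=|x-y|^{(m+1)/(m+\alpha)}$ gives

$$
|u(t,x)-u(t,y)|\le\omega(1)\,|x-y|^\beta,
\qquad \beta=\frac{p\alpha}{1+(p-1)\alpha}>\alpha.
$$

This is the same relation between the space and time exponents as in [1, 4]. For fixed $p$ and large $\Lambda$, both exponents are of order $\Lambda^{-2/(p-1)}$. We do not claim that they are optimal.

### The interior estimate

The papers [1, 4] also prove a local estimate. It follows from the Theorem by truncation, so nothing is lost by working on $\mathbb R^N$.

**Corollary.** *Let $u$ be continuous and satisfy (2) in $(0,T)\times B_1$, with $0\le u\le M$. Then (4) holds on $[\delta,T)\times B_{1/2}$, with $\Lambda$ replaced in (3) and (4) by $\Lambda'=2^{p-1}\Lambda\,(1+(16M)^p)$.*

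*Proof.* Let $w=u+16M(|x|-\frac12)_+^2$. The added term is $C^1$, and its gradient is bounded by $16M$ in $B_1$. By the inequality $|a+b|^p\le2^{p-1}(|a|^p+|b|^p)$, the function $w$ satisfies (2) with constant $\Lambda'$.

The function $U=\min(w,M)$ equals $u$ for $|x|\le\frac12$ and equals $M$ for $\frac34\le|x|<1$. Extend it by $M$ to the whole space. By the Theorem, it suffices to check that $U$ satisfies (2) with constant $\Lambda'$ in $(0,T)\times B_1$.

A local minimum of $U-\varphi$ is a local minimum of $w-\varphi$ or of $M-\varphi$. This gives the second inequality in (2).

For the first, let $g_n(r)=-n^{-1}\log(e^{-nr}+e^{-nM})$. Then $0<g_n'<1$ and $g_n(w)\to U$ uniformly. Suppose that $g_n(w)-\varphi$ has a local maximum, whose value we may take to be zero. Then $w-g_n^{-1}(\varphi)$ has a local maximum at the same point. With $b=g_n'(w)\in(0,1)$ at that point, we get

$$
\partial_t\varphi+\frac{|\nabla\varphi|^p}{\Lambda'}
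\le b\left(\frac{\partial_t\varphi}{b}+\frac{|\nabla\varphi|^p}{\Lambda'\,b^p}\right)
\le b\Lambda'\le\Lambda'.
$$

So each $g_n(w)$ is a viscosity subsolution of $\partial_tU+|\nabla U|^p/\Lambda'=\Lambda'$. A uniform limit of viscosity subsolutions of an equation with continuous Hamiltonian is again a subsolution [6]. Hence $U$ satisfies the first inequality in (2). ∎

## References

1. P. Cannarsa and P. Cardaliaguet, *Hölder estimates in space-time for viscosity solutions of Hamilton–Jacobi equations*, Comm. Pure Appl. Math. 63 (2010), 590–629. arXiv:0903.5197.
2. P. Cardaliaguet, *A note on the regularity of solutions of Hamilton–Jacobi equations with superlinear growth in the gradient variable*, ESAIM Control Optim. Calc. Var. 15 (2009), 367–376.
3. P. Cardaliaguet and C. Rainer, *Hölder regularity for viscosity solutions of fully nonlinear, local or nonlocal, Hamilton–Jacobi equations with super-quadratic growth in the gradient*, arXiv:1001.5191 (2010).
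4. P. Cardaliaguet and L. Silvestre, *Hölder continuity to Hamilton–Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side*, Comm. Partial Differential Equations 37 (2012), 1668–1688. arXiv:1110.3900.
5. C. H. Chan and A. F. Vasseur, *De Giorgi techniques applied to the Hölder regularity of solutions to Hamilton–Jacobi equations*, arXiv:1411.3455 (2014).
6. M. G. Crandall, L. C. Evans and P.-L. Lions, *Some properties of viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 282 (1984), 487–502.
7. M. Griffin-Pickering and A. R. Mészáros, *Hölder continuity for non-coercive Hamilton–Jacobi equations associated to linear control systems*, arXiv:2605.05490 (2026).
8. J.-M. Lasry and P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986), 257–266.
9. R. W. Schwab, *Stochastic homogenization of Hamilton–Jacobi equations in stationary ergodic spatio-temporal media*, Indiana Univ. Math. J. 58 (2009), 537–581.
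10. L. F. Stokols and A. F. Vasseur, *De Giorgi techniques applied to Hamilton–Jacobi equations with unbounded right-hand side*, arXiv:1703.01278 (2017).
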